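\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oB}{\overline{B}}
\newcommand{\vp}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[The height function and the capillary dual Minkowski problem]
{The height function and the capillary $L_p$ dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu, Hu and Yang on the capillary
$L_p$ dual Minkowski problem with an acute contact angle. Both main
estimates come from the height of the hypersurface above the supporting
hyperplane. One integration by parts against the height shows that even
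solutions do not collapse, with no gradient estimate and no John ellipsoid.
Adding the height to the classical test function gives the global $C^2$
estimate. The cases $p<q$ and $p=q$ then follow together from the case $p>q$
by Schaefer's fixed point theorem. The proof also weakens the hypothesis
$p>1$ to $p>-1$.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface in the half-space $\overline{\R^{n+1}_+}$ is capillary if it
meets the boundary hyperplane at a constant angle $\theta$. When it is
strictly convex, its support function is defined on a spherical cap
$\cC_\theta$, and prescribing its curvature leads to an elliptic equation
with a Robin condition. Mei, Wang and Weng \cite{MWW25a} posed and solved the
Minkowski problem in this setting. Its $L_p$ version was studied in
\cite{MWW25b,HI25,HHI25}, and other curvature functions in \cite{HIS25,HI26}.

The capillary counterpart of the $L_p$ dual Minkowski problem
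\cite{HLYZ16,LYZ18,HZ18} was formulated by Gao \cite{G26a}. Given $f>0$, one
seeks a positive function $h$ that is strictly convex, meaning
$\nabla^2h+hI>0$ on the closed cap, and satisfies
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\det(\nabla^2h+hI)&=fh^{p-1}(h^2+|\nabla h|^2)^{\frac{n+1-q}{2}}
 &&\text{in }\cC_\theta,\\
\nabla_\mu h&=\cot\theta\,h&&\text{on }\partial\cC_\theta,
\end{aligned}\right.
\end{equation}
where $\mu$ is the outward unit conormal. Gao solved \eqref{eq:main} for
$p>q$, first when $q\le1$ \cite{G26a} and then for all $q$ when $n\geq3$
\cite{G26b}. Hu, Hu and Yang \cite[Thm.~1.2]{HHY26a} solved it for $p>q$ in
all dimensions $n\geq2$, and for $1<p\le q$ with even data. Later, curvature
flows modelled on the closed case \cite{CHZ19} produced even solutions, up to
a constant factor in $f$, for $pq\geq0$ \cite{HHY26b} and for Orlicz-type
data \cite{G26c}. Li and Liu \cite{LL26} removed the evenness assumption when
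$p=q>1$. Our aim is a simpler proof of the theorem in \cite{HHY26a}.

For $p\le q$ the main difficulty is to bound $\max h/\min h$. In
\cite{HHY26a}, following Guan \cite{Gu23} and Hu and Ivaki \cite{HI26}, this
is done by a weighted gradient estimate, a compactness argument and a
capillary John ellipsoid theorem. The flow proofs use monotone functionals
instead. We obtain the bound from a single integral identity.

\begin{lem}\label{lem:intro}
Let $\theta\in(0,\frac\pi2)$, $p>-1$ and $q\in\R$. Every even, positive,
smooth, strictly convex solution of \eqref{eq:main} satisfies
\[
\max_{\cC_\theta}h\le C\min_{\cC_\theta}h,
\]
where $C$ depends only on $n,\theta,p,q$ and $\max f/\min f$.
\end{lem}

The idea is easiest to see when $q=n+1$ and $p\geq1$. Then $\int fh^p$ is
$n+1$ times the enclosed volume, and $\int fh^{p-1}$ is the area. Volume is
at most height times area, and for an even body the height is comparable to
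$\min h$. Hence $(\max h)^p\le C\min h\,(\max h)^{p-1}$.
Theorem~\ref{thm:identity} supplies the corresponding inequality for every
$q$.

For the $C^2$ estimate, the papers \cite{HHY26a} and \cite{G26b} work on the
cap with the respective test functions
\[
\log\sigma_1+Ah+A'|\nabla(h/\ell)|^2,\qquad
\log\sigma_1+Ah+A'|\nabla h|^2+\log\sigma_{n-1}.
\]
Here $\sigma_k=\sigma_k(\nabla^2h+hI)$ and $\ell$ is the support function of
the unit cap. We pass to a function $\vp$ on a Euclidean ball and use
\[
Q=\log\Delta\vp+A|D\vp|^2+\Lambda z,\qquad z=\vp-y\cdot D\vp .
\]
The first two terms, and their treatment in the interior, are classical
(cf.\ \cite{P78} and \cite[Ch.~17]{GT01}). The function $z$ is the height.
The linearized operator applied to $z$ is bounded, while the outward normal
derivative of $z$ is a negative multiple of the double normal derivative of
$\vp$. So the last term excludes boundary maxima and does no harm inside.
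Since $z$ is also the boundary operator, this device is in the spirit of the
barriers of Lions, Trudinger and Urbas \cite{LTU86}. A related first-order
term is used in \cite{LL26}.

Finally, the constant in Lemma~\ref{lem:intro} does not change when $f$ is
multiplied by a number. This lets us treat $p<q$ and $p=q$ with one fixed
point argument. It replaces several steps of \cite{HHY26a}: the degree theory
for oblique problems, the uniqueness theorem and Alexandrov--Fenchel
inequality needed to compute the degree, and the approximation for $p=q$.

We prove the following. With $p>1$ in place of $p>-1$, it is
\cite[Thm.~1.2]{HHY26a}.

\begin{theo}\label{thm:main}
Let $n\geq2$, $\theta\in(0,\frac\pi2)$, and let $f\in C^\infty(\cC_\theta)$
be positive.
\begin{enumerate}[(i)]
\item If $-1<p<q$ and $f$ is even, then \eqref{eq:main} has an even,
positive, smooth, strictly convex solution.
\item If $p>q$, then \eqref{eq:main} has exactly one positive, smooth,
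strictly convex solution.
\item If $p=q>-1$ and $f$ is even, then there is exactly one constant
$C^*>0$ for which \eqref{eq:main}, with $C^*f$ in place of $f$, has a
positive, smooth, strictly convex solution. This solution is even and is
unique up to dilation.
\end{enumerate}
\end{theo}

\begin{rem}
Existence for $0\le p\le q$ and for $p\le q\le0$ also follows from
\cite{HHY26b}, and the case $q=n+1$ is covered by \cite{MWW25b,HI25,HHI25}.
We have not found the rest of the range $-1<p<0<q$ in the literature. For
closed hypersurfaces, the threshold $p=-1$ appears in the $C^0$ estimates of
B\"or\"oczky, Chen, Liu and Saroglou \cite{BCLS25}. Unlike the non-collapsing
lemma of \cite{HHY26a}, ours is specific to the Gauss curvature.
\end{rem}

Section~\ref{sec2} moves the problem to a ball. Section~\ref{sec3} contains
the integral identity, Section~\ref{sec4} the proof of Lemma~\ref{lem:intro},
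and Section~\ref{sec5} the proof of Theorem~\ref{thm:main}. The only results
quoted are the maximum principle, Schaefer's theorem, and the Evans--Krylov
and Schauder theories for uniformly elliptic equations.

\section{Basics of capillary geometry}\label{sec2}

The cap $\cC_\theta$ is the translate by $-\cos\theta\,E_{n+1}$ of
$\{\nu\in\mathbb S^n:\nu_{n+1}\geq\cos\theta\}$, where $E_{n+1}$ is the last
coordinate vector. We identify the two. A function on the cap is \emph{even}
if it is invariant under $(\nu',\nu_{n+1})\mapsto(-\nu',\nu_{n+1})$.

We use the classical gnomonic coordinates. Put
\[
R=\tan\theta,\qquad B=\{y\in\R^n:|y|<R\},\qquad a=(1+|y|^2)^{-1/2},
\]
so that $y\mapsto\nu=a\,(y,1)$ is a diffeomorphism from $\oB$ onto the cap.
Let $\hat h$ be the $1$-homogeneous extension of $h$, and set
\[
\vp(y)=\hat h(y,1)=\frac{h(\nu)}{a},\qquad z=\vp-y\cdot D\vp,\qquad
\rho=\sqrt{|D\vp|^2+z^2}.
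\]
By Euler's relation, the position vector of the hypersurface is
\[
D\hat h=\nabla h+h\nu=(D\vp,z).
\]
Thus $z$ is the height and $\rho^2=h^2+|\nabla h|^2$. On the boundary
$z=h\cos\theta-\nabla_\mu h\sin\theta$, so the Robin condition reads $z=0$.
The form $D^2\vp$ is $a$ times the pullback of $\nabla^2h+hI$ under the
orthogonal projection $\R^n\times\{0\}\to\nu^\perp$, whose Jacobian is $a$.
Hence $h$ is strictly convex if and only if $D^2\vp>0$, and
$\det D^2\vp=a^{n+2}\det(\nabla^2h+hI)$.

Call $\vp\in C^2(\oB)$ \emph{admissible} if
\[
\vp>0\ \text{ and }\ D^2\vp>0\ \text{ on }\oB,\qquad z=0\ \text{ on }\partial B.
\]
The admissible functions form a convex cone, which contains
$\vp_0=\frac12(R^2+|y|^2)$. We fix $q\in\R$ from now on. Problem
\eqref{eq:main} amounts to finding an admissible $\vp$ with
\begin{equation}\label{eq:ball}
G_p[\vp]:=\vp^{1-p}\rho^{\,q-n-1}\det D^2\vp=g,
\end{equation}
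where $g=a^{n+1+p}f$. Evenness becomes invariance under $y\mapsto-y$.
Subscripts on functions of $y$ denote partial derivatives, except in the
names $\vp_0,\vp_1,\vp_2$ of particular functions. We write $(\vp^{ij})$ for
the inverse of $D^2\vp$ and sum over repeated indices. Note that
\begin{equation}\label{eq:basic}
G_p[t\vp]=t^{q-p}G_p[\vp]\quad(t>0),\qquad z_i=-y_k\vp_{ki}.
\end{equation}

\begin{lem}\label{lem:C1}
If $\vp$ is admissible, then
\[
0\le z\le\vp(0),\qquad \vp\cos\theta\le\rho\le(1+\cot\theta)\max\vp .
\]
\end{lem}

\begin{proof}
By \eqref{eq:basic}, $z$ decreases along each radius, from $\vp(0)$ to $0$.
Next, $\vp=(D\vp,z)\cdot(y,1)\le\rho/\cos\theta$. Finally, the tangent plane
$y'\mapsto z(y)+D\vp(y)\cdot y'$ lies below $\vp$ on $\oB$, so
$z+R|D\vp|\le\max\vp$.
\end{proof}

The next lemma is the usual comparison argument for this equation; cf.\
\cite{HZ18,G26a,HHY26a}.

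\begin{lem}\label{lem:comp}
If $\vp_1,\vp_2$ are admissible and $p\in\R$, then
\[
\min\frac{G_p[\vp_1]}{G_p[\vp_2]}\le\Big(\max\frac{\vp_1}{\vp_2}\Big)^{q-p},
\qquad
\Big(\min\frac{\vp_1}{\vp_2}\Big)^{q-p}\le\max\frac{G_p[\vp_1]}{G_p[\vp_2]}.
\]
\end{lem}

\begin{proof}
Let $\vp_1/\vp_2$ attain its maximum $t$ at $\bar y$. Then
$w=\vp_1-t\vp_2\le0$ vanishes at $\bar y$. We have $Dw(\bar y)=0$ even if
$\bar y\in\partial B$, because there $y\cdot Dw=w$. Taylor's formula gives
$D^2w(\bar y)(\zeta,\zeta)\le0$ for all $\zeta$ in an open half-space, hence
for all $\zeta$. So $G_p[\vp_1]\le G_p[t\vp_2]=t^{q-p}G_p[\vp_2]$ at
$\bar y$. This is the first inequality. Exchanging $\vp_1$ and $\vp_2$ gives
the second.
\end{proof}

\section{An integral identity}\label{sec3}

The following identity is of Pohozaev type; see \cite{Tso90} for such
identities for the Monge--Amp\`ere operator.

\begin{theo}\label{thm:identity}
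If $\vp\in C^3(\oB)$ is admissible, then
\[
\int_B\Big(\vp-qz-(n+1-q)\frac{z^2\vp}{\rho^2}\Big)
\rho^{\,q-n-1}\det D^2\vp\,dy=0 .
\]
\end{theo}

\begin{proof}
The cofactor matrix $U^{ij}=\vp^{ij}\det D^2\vp$ satisfies
$\partial_iU^{ij}=0$. From $z_i=-y_k\vp_{ki}$,
$\rho\rho_i=(\vp_k-zy_k)\vp_{ki}$ and $y\cdot D\vp=\vp-z$, we get
\[
\vp^{ij}\vp_jz_i=z-\vp,\qquad \vp^{ij}\vp_j\,\rho\rho_i=\rho^2-z\vp .
\]
Therefore
\begin{multline*}
\partial_i\big(z\rho^{\,q-n-1}U^{ij}\vp_j\big)\\
=\Big(nz+(z-\vp)+(q-n-1)z\Big(1-\frac{z\vp}{\rho^2}\Big)\Big)
\rho^{\,q-n-1}\det D^2\vp .
\end{multline*}
The right-hand side is the negative of the integrand in the statement. The
left-hand side has integral zero, because $z=0$ on $\partial B$.
\end{proof}

\section{A non-collapsing estimate}\label{sec4}

Since $h=a\vp$ and $\cos\theta\le a\le1$, Lemma~\ref{lem:intro} follows from
the next statement.

\begin{lem}\label{lem:C0}
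Let $p>-1$, and let $\vp\in C^3(\oB)$ be an even admissible solution of
\eqref{eq:ball}. Then
\[
\vp(0)\le\vp\le C\vp(0),
\]
where $C$ depends only on $n,\theta,p,q$ and $\max g/\min g$, and is uniform
for $p$ in compact subsets of $(-1,\infty)$.
\end{lem}

\begin{proof}
An even convex function is smallest at the origin. Dilation does not change
$\max g/\min g$, so we may assume $\vp(0)=1$. Then $0\le z\le1$, $z\le\rho$
and $\vp\le\rho/\cos\theta$ by Lemma~\ref{lem:C1}. Hence
Theorem~\ref{thm:identity} and \eqref{eq:ball} give
\begin{equation}\label{eq:key}
\int_Bg\,\vp^{p-1}(\vp-\kappa)\,dy\le0,\qquad
\kappa:=|q|+\frac{|n+1-q|}{\cos\theta}.
\end{equation}

The maximum $M$ of $\vp$ is attained at some $\bar y\in\partial B$, and we
may assume $M\geq4\kappa$. At $\bar y$ the gradient is radial and $z=0$, so
the tangent plane there is $y\mapsto My\cdot\bar y/R^2$. Convexity and
evenness yield
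\[
\vp(y)\geq M\,\frac{|y\cdot\bar y|}{R^2}\qquad\text{on }\oB.
\]
We use this twice. First, the integrand in \eqref{eq:key} is negative only
where $1\le\vp<\kappa$, and this set lies in a slab of width $2\kappa R/M$.
So the negative part of the integrand has integral at most
$C\max g\cdot M^{-1}$. Second, on $\{y\in B:y\cdot\bar y\geq R^2/2\}$ we have
$M/2\le\vp\le M$ and $\vp-\kappa\geq\vp/2$. So the positive part has integral
at least $C^{-1}\min g\cdot M^p$. Now \eqref{eq:key} gives
$M^{p+1}\le C\max g/\min g$. All the constants are locally uniform in $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec5}

We first show that two-sided bounds for $\vp$ control all its derivatives.

\begin{lem}\label{lem:C2}
Let $\vp\in C^4(\oB)$ be an admissible solution of \eqref{eq:ball} with
\[
K^{-1}\le\vp\le K,\qquad |p|\le K,\qquad\|\log g\|_{C^2(\oB)}\le K.
\]
Then $C^{-1}I\le D^2\vp\le CI$, where $C$ depends only on $n,\theta,q,K$.
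\end{lem}

\begin{proof}
Write the equation as $\log\det D^2\vp=\psi(y,\vp,D\vp)$, with
\[
\psi(y,s,P)=\log g(y)+(p-1)\log s
+\tfrac{n+1-q}{2}\log\big(|P|^2+(s-y\cdot P)^2\big).
\]
By Lemma~\ref{lem:C1}, $D\vp$ is bounded, and so are $\psi$ and its first and
second partial derivatives along the solution. In particular
$\det D^2\vp\geq C^{-1}$. Hence $S:=\Delta\vp\geq C^{-1}$, and it suffices to
bound $S$ from above. Let
\[
L=\vp^{ij}\partial_{ij}-\psi_{P_i}\partial_i,\qquad
Q=\log S+A|D\vp|^2+\Lambda z.
\]
We choose $A$ first and then $\Lambda$. At each point considered, we rotate
coordinates so that $D^2\vp=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$.

\smallskip\noindent\emph{Interior points.}
Differentiating the equation once gives
$L\vp_k=\psi_{y_k}+\psi_s\vp_k=O(1)$. Consequently
\[
L|D\vp|^2=2S+2\vp_kL\vp_k=2S+O(1),\qquad Lz=-n-y_kL\vp_k=O(1).
\]
Differentiating twice and taking the trace gives
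\[
LS=\sum_{i,j,k}\frac{\vp_{ijk}^2}{\lambda_i\lambda_j}+O(S^2).
\]
By the Cauchy--Schwarz inequality,
$S_i^2=(\sum_j\vp_{ijj})^2\le S\sum_j\vp_{ijj}^2/\lambda_j$. It follows that
\[
L\log S=\frac{LS}{S}-\frac1{S^2}\sum_i\frac{S_i^2}{\lambda_i}\geq-C_1S.
\]
Fix $A=(C_1+1)/2$. Then
\begin{equation}\label{eq:LQ}
LQ\geq S-C(A+\Lambda).
\end{equation}

\smallskip\noindent\emph{Boundary points.}
We may take the point to be $Re_n$. For $j<n$, the function $z$ vanishes on
the circle $t\mapsto R(\cos t\,e_n+\sin t\,e_j)$. The first derivative at
$t=0$ gives $\vp_{jn}=0$, so $D^2\vp$ can be diagonalized keeping $e_n$
fixed. The second derivative gives $Rz_{jj}=z_n$ (no summation). Since
$z_n=-R\lambda_n$ and $z_{jj}=-\lambda_j-R\vp_{jjn}$, we obtain
\[
\vp_{jjn}=\frac{\lambda_n-\lambda_j}{R}\qquad(j<n).
\]
This is the flat form of the boundary identity used in
\cite[Lem.~5.4]{HHY26a}. Differentiating the equation in the direction $e_n$
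gives $\sum_i\vp_{iin}/\lambda_i=O(S)$. Hence
\[
S_n=\lambda_n\sum_i\frac{\vp_{iin}}{\lambda_i}
+\sum_{j<n}\Big(1-\frac{\lambda_n}{\lambda_j}\Big)\vp_{jjn}
\le C_2\lambda_nS-\sum_{j<n}\frac{(\lambda_n-\lambda_j)^2}{R\lambda_j}
\le C_2\lambda_nS .
\]
Fix $\Lambda=(C_2+2A\max|D\vp|+1)/R$. Then
\[
Q_n\le(C_2+2A\vp_n-\Lambda R)\lambda_n<0 .
\]

Thus $Q$ attains its maximum at an interior point. There $LQ\le0$, so
$S\le C$ at that point by \eqref{eq:LQ}. Since $Q-\log S$ is bounded,
$S\le C$ on $\oB$.
\end{proof}

Higher regularity is now standard. Fix $\alpha\in(0,1)$ and let $N=y/R$ be
the outer normal of $\partial B$. We quote two facts.
\begin{enumerate}[(a)]
\item (\cite[Thm.~1.3]{LZ18} applied to $-u$, with the interior estimate in
\cite[Ch.~8]{CC95}.) Let $F$ be a concave, uniformly elliptic function on
symmetric matrices. There are $\beta\in(0,1)$ and $C$, depending only on
$n$, $R$ and the ellipticity constants, such that for $u\in C^3(\oB)$,
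\[
\|u\|_{C^{2,\beta}(\oB)}\le C\big(\|u\|_{C^0(\oB)}
+\|F(D^2u)-F(0)\|_{C^\beta(\oB)}+\|D_Nu\|_{C^{1,\beta}(\partial B)}\big).
\]
\item (Schauder theory, \cite[Sec.~6.7]{GT01} and \cite{Lie13}.) A uniformly
elliptic linear operator with coefficients in $C^{k,\alpha}(\oB)$ and
negative zeroth-order coefficient is an isomorphism from
$\{\eta\in C^{k+2,\alpha}(\oB):D_N\eta=0\text{ on }\partial B\}$ onto
$C^{k,\alpha}(\oB)$.
\end{enumerate}
In the situation of Lemma~\ref{lem:C2}, let $F$ be the infimum of the tangent
planes of $\log\det$ at the matrices between $C^{-1}I$ and $CI$, as in
\cite{HHY26a}. Then $F$ is concave and uniformly elliptic. Moreover,
$F(D^2\vp)=\psi(y,\vp,D\vp)$ is bounded in $C^1$, and $D_N\vp=\vp/R$ is
bounded in $C^2$. So (a) bounds $\vp$ in $C^{2,\beta}$. The usual Schauder
bootstrap then shows that, if $g\in C^{k,\alpha}(\oB)$ with $k\geq2$,
\begin{equation}\label{eq:higher}
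\|\vp\|_{C^{k+2,\alpha}(\oB)}\le
C\big(n,\theta,q,K,k,\alpha,\|g\|_{C^{k,\alpha}}\big).
\end{equation}
In particular, $\vp$ is smooth when $g$ is.

\subsection{Proof of Theorem \ref{thm:main} (ii)}
We begin with (ii), since the other two parts rely on it. It follows from
\eqref{eq:higher} and the next lemma, which is proved by the continuity
method as in \cite{G26a,HHY26a}.

\begin{lem}\label{lem:solve}
Let $p>q$, and let $g\in C^{2,\alpha}(\oB)$ be positive. Then \eqref{eq:ball}
has exactly one admissible solution $\vp$. The quantities
$\|\vp\|_{C^{4,\alpha}}$, $\max\vp^{-1}$ and $\max|(D^2\vp)^{-1}|$ are
bounded in terms of $n,\theta,p,q,\alpha$ and $\|\log g\|_{C^{2,\alpha}}$.
\end{lem}

\begin{proof}
Since $q-p<0$, Lemma~\ref{lem:comp} shows that any two solutions satisfy
$\max\vp_1/\vp_2\le1\le\min\vp_1/\vp_2$. This is uniqueness. Comparing a
solution with $\vp_0$ in the same way gives
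\[
\min\frac{G_p[\vp_0]}{g}\le\Big(\frac{\vp}{\vp_0}\Big)^{p-q}
\le\max\frac{G_p[\vp_0]}{g}.
\]
With Lemma~\ref{lem:C2} and \eqref{eq:higher}, this proves the stated bounds
for solutions in $C^{4,\alpha}(\oB)$.

Consider the set of $t\in[0,1]$ for which $G_p[\vp]=g^tG_p[\vp_0]^{1-t}$ has
an admissible solution in $C^{4,\alpha}(\oB)$. It contains $0$, and it is
closed by the bounds just proved. To see that it is open, let $\vp$ be such a
solution. The $C^{4,\alpha}$ functions satisfying the boundary condition are
exactly the products $\vp\eta$ with $\eta\in C^{4,\alpha}(\oB)$ and
$D_N\eta=0$ on $\partial B$. We have
\[
\frac{d}{ds}\Big|_{s=0}\log G_p[\vp+s\vp\eta]
=\vp\,\vp^{ij}\eta_{ij}+b^i\eta_i+(q-p)\eta
\]
for some $b^i\in C^{2,\alpha}(\oB)$; the last coefficient is found by taking
$\eta=1$ and using \eqref{eq:basic}. By (b) this operator is invertible, so
the implicit function theorem gives openness. Hence the set contains $t=1$.
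\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (i)}
We solve the equation up to a constant factor.

\begin{lem}\label{lem:fixed}
Let $-1<p\le q$, and let $g\in C^\infty(\oB)$ be positive and even. Then
$G_p[\vp]=\tau g$ for some $\tau>0$ and some smooth, even, admissible $\vp$.
\end{lem}

\begin{proof}
Schaefer's theorem \cite[Thm.~11.3]{GT01} states that a continuous compact
map $T$ of a Banach space into itself has a fixed point, provided that the
solutions of $v=tTv$ with $t\in[0,1]$ form a bounded set.

Let $\cE$ be the space of even functions in $C^{2,\alpha}(\oB)$. For
$v\in\cE$, Lemma~\ref{lem:solve} gives a unique admissible $\vp^v$ with
\[
G_{q+1}[\vp^v]=g\,e^{(p-q-1)v}.
\]
It is even, by uniqueness. Define $T:\cE\to\cE$ by
\[
Tv=\log\big(\vp^v/\vp^v(0)\big).
\]
By Lemma~\ref{lem:solve}, $T$ maps bounded sets to bounded subsets of
$C^{4,\alpha}(\oB)$, so it is compact. It is also continuous. Indeed, if
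$v_j\to v$ in $\cE$, then every subsequential $C^4$ limit of $\vp^{v_j}$ is
admissible and solves the equation for $v$, so it equals $\vp^v$.

Suppose that $v=tTv$ with $t\in[0,1]$. Put $\tau=\vp^v(0)$ and
$\vp=\vp^v/\tau$. Then $e^v=\vp^t$, and \eqref{eq:basic} gives
$G_{q+1}[\vp]=\tau g\,\vp^{t(p-q-1)}$. Equivalently,
\begin{equation}\label{eq:path}
G_{p_t}[\vp]=\tau g,\qquad p_t=(1-t)(q+1)+tp\in[p,q+1].
\end{equation}
Since $\vp(0)=1$, Lemma~\ref{lem:C0} gives $1\le\vp\le C$, with $C$
independent of $t$, $v$ and $\tau$. Lemma~\ref{lem:comp}, applied to $\vp$
and $\vp_0$ with exponent $p_t$, then gives $C^{-1}\le\tau\le C$. Now
Lemma~\ref{lem:C2} and \eqref{eq:higher} bound $\vp$ in $C^{4,\alpha}$, and
hence $v=t\log\vp$ in $\cE$.

So $T$ has a fixed point. The corresponding $\vp$ satisfies \eqref{eq:path}
with $t=1$, and it is smooth by \eqref{eq:higher}.
\end{proof}

If $p<q$, then $\tau^{1/(p-q)}\vp$ solves \eqref{eq:ball} by
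\eqref{eq:basic}. This proves (i).

\subsection{Proof of Theorem \ref{thm:main} (iii)}
Let $p=q>-1$. Lemma~\ref{lem:fixed} provides an even solution with
$C^*=\tau$. For uniqueness, let $\vp_1,\vp_2$ be admissible, not necessarily
even, with $G_p[\vp_1]=\tau_1g$ and $G_p[\vp_2]=\tau_2g$.
Lemma~\ref{lem:comp} gives $\tau_1/\tau_2\le1\le\tau_1/\tau_2$, so
$\tau_1=\tau_2$.

Dilate $\vp_2$, which does not change $G_p[\vp_2]$, so that $w=\vp_2-\vp_1$
is nonnegative and vanishes somewhere in $\oB$. The segment from $\vp_1$ to
$\vp_2$ consists of admissible functions. Integrating the derivative of
$\log G_p$ along it gives
\[
a^{ij}w_{ij}+b^iw_i+cw=0,
\]
with coefficients continuous on $\oB$ and $(a^{ij})>0$. As $w\geq0$, we have
$a^{ij}w_{ij}+b^iw_i-|c|w\le0$. If $w\not\equiv0$, the strong maximum
principle gives $w>0$ in $B$. Then $w$ vanishes at a boundary point, where
$D_Nw<0$ by Hopf's lemma. This contradicts $D_Nw=w/R$. Hence $w\equiv0$,
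which proves (iii). \qed

\end{document}
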